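\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonlinear Drude weights of the XXZ chain]{On the corrections to scaling and the nonlinear Drude weights of the XXZ chain}
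\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ground state energy of the critical XXZ chain of even length $N$, at zero magnetic field, as a function of the flux.

For every anisotropy $\Delta=\cos\gamma\in(-1,1)$ we prove its large $N$ expansion up to and including the first umklapp correction, which has the amplitude predicted by Lukyanov. We also prove that the preceding coefficients are polynomials in the flux, and we bound their degrees.

As a consequence we establish the classification of the nonlinear Drude weights predicted by Tanikawa, Takasan and Katsura, at zero flux and throughout the range of fluxes in which the Bethe roots are real. The weight of order $n$ has a limit if $n-1<\frac{4\gamma}{\pi-\gamma}$ or if $\frac{\gamma}{\pi-\gamma}$ is an integer. Otherwise it is asymptotic to an explicit multiple of $N^{n-1-4\gamma/(\pi-\gamma)}$ or of $\log N$.

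The proof splits the nonlinear integral equation of the chain into two weakly coupled chiral equations, which are solved by anharmonic oscillators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The XXZ chain is the basic example of an interacting quantum system that is both critical and solvable by the Bethe Ansatz \cite{YY}. Conformal field theory describes its energy to order $N^{-1}$. The further corrections are attributed to irrelevant operators \cite{ABB,WE}, and in 1998 Lukyanov predicted their exact amplitudes \cite{Luk}.

These corrections decide a question about transport. The Drude weight of order $n$ is a rescaled $(n+1)$-th derivative of the energy with respect to the flux \cite{WO}. For $n=1$ it is the spin stiffness \cite{SS}. Watanabe and Oshikawa observed that for $n=3$ it can diverge with $N$. Tanikawa, Takasan and Katsura \cite{TTK,TK} then predicted its behaviour for all $n$ and $\Delta$, on the basis of a formal Wiener--Hopf expansion and of numerics. A rigorous derivation is asked for in \cite[Section VII]{TK}. The need for one is underlined by \cite{IK}, where divergences predicted by the same field-theoretic reasoning in closely related models fail to show up numerically.

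In this paper
\begin{itemize}
\item we prove Lukyanov's formula for the ground state, for all $-1<\Delta<1$, together with the polynomial structure of all the terms that precede the umklapp term (Theorem \ref{thm:main});
\item we deduce the asymptotics of the Drude weights of all orders, with amplitudes that are shown not to vanish (Theorem \ref{thm:drude}).
\end{itemize}

\subsection{Notation}
\begin{itemize}
\item $\N=\{1,2,\dots\}$, $N$ is even, and $\Delta=\cos\gamma$ with $0<\gamma<\pi$.
\item $\alpha=\frac{\gamma}{\pi-\gamma}$, $\xi=\frac1\alpha$, $\mu=\frac{1+\xi}{2}$, $v=\frac{\pi\sin\gamma}{\gamma}$ and $b=\frac{\sqrt\pi\,\Gamma(1+\xi/2)}{\Gamma(1+\mu)}$.
\item The flux $\Phi$ is traded for $p=\frac{\Phi}{2(\pi-\gamma)}$, so that $\Phi=\frac{2\pi p}{1+\alpha}$.
\item $\cU$ is the connected set $\{(\alpha,p)\,|\,\alpha>0,\ |p|<\min(1,\frac{1+\alpha}2)\}$. The condition on $p$ reads $|\Phi|<\min(\pi,2\pi-2\gamma)$.
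\item $\Wr[f,g]=fg'-f'g$. We write $X\lesssim Y$ for $X\le CY$.
\end{itemize}

\subsection{The energy and the Drude weights}
On a ring of $N$ spins $\frac12$ consider
\[
H(\Phi)=\sum_{l=1}^N\left(e^{i\Phi/N}S_l^+S_{l+1}^-+e^{-i\Phi/N}S_l^-S_{l+1}^++2\Delta S^z_lS^z_{l+1}\right)
\]
in the sector $S^z=0$, which contains the ground state of $H(0)$ \cite{AL}. By the Perron--Frobenius theorem the lowest eigenvalue at $\Phi=0$ is simple. We denote by $E_N(\Phi)$ its analytic continuation along the real axis. This is an even function, and it is the lowest eigenvalue for small $\Phi$. The Drude weights are
\[
D_N^{(n)}(\Phi)=N^n\,\partial_\Phi^{\,n+1}E_N(\Phi),\qquad n\ge1 .
\]
Let $e_\infty$ be the energy per site of the infinite chain, see \eqref{eq:einf}, and put
\[
h_\alpha(p)=\frac{\Gamma(1+\alpha+p)}{\Gamma(p-\alpha)},\quad W_\alpha(p)=h_\alpha(p)h_\alpha(-p),\quad
A=v\,\frac{\Gamma(1+\alpha)^2}{\Gamma(\frac32+\alpha)^2}\left(\frac b2\right)^{4\alpha}.
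\]

\begin{theorem}\label{thm:main}
Fix $\alpha>0$. There are even polynomials $C_k(p)$ of degree at most $2k+2$ for which the following expansions hold as $N\to\infty$. They are locally uniform in $p$, for $(\alpha,p)\in\cU$, and can be differentiated in $p$ any number of times.

(1) If $\alpha\notin\N$, then for every $\kappa<\min(2\lfloor2\alpha\rfloor+2,\,8\alpha)$
\[
N(E_N-Ne_\infty)=\sum_{k=0}^{\lfloor2\alpha\rfloor}\frac{C_k(p)}{N^{2k}}+\frac{A\,\Omega_N(p)}{N^{4\alpha}}+O(N^{-\kappa}),
\]
where
\[
\Omega_N=\begin{cases}-\frac\pi2\tan(\pi\alpha)\,W_\alpha,&2\alpha\notin\N,\\[2pt]
\frac12\partial_\alpha W_\alpha-2W_\alpha\log N,&2\alpha\text{ odd}.\end{cases}
\]

(2) If $\alpha\in\N$, then $N(E_N-Ne_\infty)=\sum_{k\le d}C_k(p)N^{-2k}+O(N^{-2d-1})$ for every $d$.

(3) $C_0=\pi v\big(\frac{p^2}{1+\alpha}-\frac16\big)$. If $\alpha>\frac12$, then
\[
C_1=\frac{\pi^2v}{4}\cot\left(\frac{\pi}{2\alpha}\right)\left(\frac{p^2}{1+\alpha}-\frac16\right)^2-\frac{\sqrt\pi\,v\,b^3\,\Gamma(3\mu)}{12\,\Gamma(3\xi/2)}\,Y(p),
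\]
with $Y(p)=p^4-(1+\alpha)p^2-\frac1{60}(1+\alpha)(4\alpha+3)(\alpha-3)$.
\end{theorem}

With $\beta^2=\frac1{1+\alpha}$, the terms $C_0$, $C_1$ and $A\Omega_N$ (for $2\alpha\notin\N$) are those of \cite[(4.2)--(4.4)]{Luk} for $S^z=0$. To state the second result, let $\kappa_n=(n+1)!\,(2\pi-2\gamma)^{-n-1}$ and
\[
\Sigma_n(p)=\sum_{k\ge0}\frac{\Gamma(2+2\alpha+k)^2}{k!^2}\left[\frac{1}{(1+\alpha+k-p)^{n+2}}-\frac{(-1)^n}{(1+\alpha+k+p)^{n+2}}\right].
\]

\begin{theorem}\label{thm:drude}
Let $n\ge1$ and $(\alpha,p)\in\cU$.

(1) If $n<4\alpha+1$, or if $\alpha\in\N$, then $D_N^{(n)}(\Phi)$ has a finite limit, independent of $\Phi$. The limit is $0$ for even $n$. For odd $n$ it is $\kappa_n$ times the coefficient of $p^{n+1}$ in $C_{(n-1)/2}$.

(2) Let $\alpha\notin\N$. If $n>4\alpha+1$, or if $n=4\alpha+1$ is even, then
\[
\lim_{N\to\infty}N^{4\alpha+1-n}D_N^{(n)}(\Phi)=-\kappa_nA\sin^2(\pi\alpha)\,\Sigma_n(p).
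\]
This limit is non-zero, unless $n$ is even and $\Phi=0$, in which case $D^{(n)}_N=0$.

(3) If $n=4\alpha+1\equiv3 \pmod 4$, then $D_N^{(n)}(\Phi)=-2\kappa_nA\log N+O(1)$.
\end{theorem}

These cases exhaust all pairs $(n,\Delta)$, and they reproduce every entry of \cite[Table I]{TK}. Two restrictions concern non-zero flux only. First, we do not prove that the branch $E_N(\Phi)$ remains the lowest eigenvalue away from $\Phi=0$. Second, for $\Delta<0$ we do not treat the fluxes $2(\pi-\gamma)\le|\Phi|<\pi$, at which a Bethe root has escaped to infinity.

\subsection{Organisation of the paper}
In Section \ref{sec:nlie} we write the Bethe equations as two coupled nonlinear integral equations, one for each edge of the distribution of roots.

In Section \ref{sec:osc} we solve the decoupled equation, and its deformations, by means of anharmonic oscillators.

In Section \ref{sec:lin} we invert the linearised equation and compute the moments of the solution.

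In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, and in Section \ref{sec:drude} we deduce Theorem \ref{thm:drude}.

\subsection{Note on the literature}
The integral equation is due to Kl\"umper, Batchelor and Pearce \cite{KBP} and to Destri and de Vega \cite{DDV}. Its use for the Drude weights was proposed in \cite{TTK}. The relation between its chiral limit and the oscillator is the ODE/IM correspondence \cite{DT,BLZ01,DDT}. The values of the moments in Proposition \ref{prop:values} are known in the physics literature as vacuum eigenvalues of the integrals of motion of quantum KdV \cite{BLZ97,Luk}. Here we prove them.

Ashok, Downing, Karimi, Sudhakar and Tateo \cite{ADKST} deform the cubic oscillator, order by order, to generate higher driving terms. Ashok, Primi and Tateo \cite{APT} couple two such oscillators to obtain formal series in $1/N$ for the chain at the single point $\gamma=\frac{3\pi}5$, $\Phi=\frac{2\pi}5$. Our treatment of the integer powers of $N$ follows the same scheme, for all $\gamma$ and with error bounds.

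On the rigorous side, condensation of the Bethe roots is proved in \cite{Koz,DKKMT}. The expansions to all orders in \cite{Koz} require, for the critical chain, a non-zero magnetisation, so that the roots stay bounded and the power $N^{-4\alpha}$ is absent. The scaling limit of the six-vertex height function is identified in \cite{DKLM} for part of the critical range. Conti and Masoero \cite{CM} solve the chiral equation by contraction around its Wiener--Hopf linearisation, for $\alpha>1$ and large momentum. We use the monotonicity of the counting function from that paper. We know of no earlier proof of the umklapp correction, or of the divergence of a Drude weight of the chain.

\section{The nonlinear integral equation}\label{sec:nlie}

\subsection{The convolution operator}
Let
\[
g(s)=\frac12\left(1-\cot\frac{\pi s}{2\alpha}\,\tan\frac{\pi s}2\right),\qquad G(\theta)=\frac1{2\pi i}\int_{i\R}g(s)e^{-s\theta}ds .
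\]
The function $G$ is even and holomorphic for $|\Im\theta|<\pi\min(1,\xi)$. Its Fourier transform is
\[
\hat G(k)=g(ik)=\frac{\sinh\frac{\pi k(\xi-1)}2}{2\sinh\frac{\pi k\xi}2\cosh\frac{\pi k}2}\le\frac12,\qquad \hat G(0)=\frac{1-\alpha}2 .
\]
The positive poles of $g$ are among the odd integers and the multiples of $2\alpha$. If $\alpha\in\N$ only the odd integers occur. When the poles are simple,
\begin{equation}\label{eq:residues}
r_s:=\Res_sg=\frac1\pi\cot\frac{\pi s}{2\alpha}\quad(s\text{ odd}),\qquad\Res_{2\alpha}g=-\frac\alpha\pi\tan\pi\alpha .
\end{equation}
If $2\alpha$ is odd, the pole at $2\alpha$ is double, with leading coefficient $2\alpha/\pi^2$.

Fix a small $\eta>0$. Let $\cC_\pm=\R\pm i\eta$, both oriented to the right, and $\cC=\cC_+\cup\cC_-$. We set
\[
\av F=\frac1i\left(\int_{\cC_+}F-\int_{\cC_-}F\right),\qquad\G\ell(\theta)=\av{G(\theta-\cdot)\,\ell},\qquad M(s)=\av{e^{s\theta}\ell},
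\]
and call $M(s)$ the moments of $\ell$. Let $X_r$ be the space of functions on $\cC$ with finite norm $\|\ell\|_r=\|(1+e^{r\Re\theta})\ell\|_\infty$. If $\ell\in X_r$ and $s_1\in(0,r)$ is not a pole of $g$, moving the line of integration in the definition of $G$ gives
\begin{equation}\label{eq:Gexp}
\G\ell(\theta)=-\sum_{0<s<s_1}\Res_s\left[g(s)M(s)e^{-s\theta}\right]+O\left(\|\ell\|_r\,e^{-s_1\Re\theta}\right),\quad|\Im\theta|\le2\eta .
\end{equation}

For a function $Z$ on $\cC$ we put $\cL(Z)=\log(1+e^{\pm iZ})$ on $\cC_\pm$, with the principal branch, and $m=\cL'(Z)$. Thus $m=ie^{iZ}/(1+e^{iZ})$ on $\cC_+$, and on $\cC_-$ it is the same expression minus $i$. For the functions $Z$ used below, $1+e^{iZ}$ has only simple zeroes $\theta_j$ between the two lines, and the residue theorem gives
\begin{equation}\label{eq:res}
\av{mF}=\int_\R F-2\pi\sum_j\frac{F(\theta_j)}{Z'(\theta_j)}
\end{equation}
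for every holomorphic $F$ that decays exponentially at both ends of the strip.

\subsection{The Bethe equations}
Let $\phi_n(\theta)=2\arctan\big(\cot\frac{n\gamma}2\tanh\frac\theta{2\mu}\big)$ and $K=\phi_2'/2\pi$. The Bethe equations and the energy are \cite{YY,TK}
\begin{gather*}
Z(\theta):=N\phi_1(\theta)-\sum_{k=1}^{N/2}\phi_2(\theta-\theta_k)+\frac{\pi N}2-\Phi,\qquad Z(\theta_j)=\pi(2j-1),\\
E=\frac{N\Delta}2-v\sum_j\phi_1'(\theta_j).
\end{gather*}
We shall use the standard Fourier identities
\begin{equation}\label{eq:K}
\hat K(k)=\frac{\sinh\frac{\pi k(\xi-1)}2}{\sinh\frac{\pi k(\xi+1)}2},\qquad(1+\hat K)(1-\hat G)=1,\qquad\phi_1'-G*\phi_1'=\sech .
\end{equation}
Note that $\hat K\ge0$ if $\alpha\le1$, while $K<0$ if $\alpha>1$. We define
\begin{equation}\label{eq:einf}
e_\infty=\frac\Delta2-\frac v{2\pi}\int_\R\phi_1'\sech .
\end{equation}
We need the Bethe equations only near the free fermion point.

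\begin{lemma}\label{lem:free}
Fix $N$. For $(\alpha,p)$ close to $(1,0)$ there is a bounded solution $\ell$, continuous in $(\alpha,p)$, of
\begin{equation}\label{eq:nlie}
\ell=\cL\left(2N\arctan e^\theta-\pi p+\G\ell\right)
\end{equation}
such that the lowest eigenvalue of $H(\Phi)$ equals $Ne_\infty-\frac v{2\pi}\av{\sech'\,\ell}$.
\end{lemma}
\begin{proof}
At $(1,0)$ we have $\phi_2=0$ and $Z=2N\arctan e^\theta$, and the Bethe vector is the free fermion ground state. By the implicit function theorem the roots persist nearby. By continuity the Bethe vector stays non-zero, its eigenvalue stays the lowest, $\ell=\cL(Z)$ is well defined, and $1+e^{iZ}$ has no other zeroes in the strip.

Since $\ell'=mZ'$, formula \eqref{eq:res} gives $Z'=N\phi_1'-K*Z'+\av{K(\theta-\cdot)\ell'}$. By \eqref{eq:K} this is $Z'=N\sech+\G\ell'$. As $\theta\to-\infty$ we have $Z\to-\Phi$ and $\G\ell\to-\hat G(0)\Phi$. So the constant of integration is $-(1-\hat G(0))\Phi=-\pi p$. In the same way
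\[
2\pi\sum_j\phi_1'(\theta_j)=\int_\R\phi_1'Z'-\av{\phi_1'\ell'}=N\int_\R\phi_1'\sech-\av{\sech\,\ell'},
\]
and an integration by parts gives the energy.
\end{proof}

\subsection{The two edges and the strategy of the proof}
Put
\[
L=\log2N,\qquad\e=(2N)^{-2},\qquad\sigma_\e(\theta)=\e^{-1/2}\arctan(\e^{1/2}e^\theta).
\]
For $\Re\theta<L$ let $\ell_1(\theta)=\ell(\theta-L)$ and $\ell_2(\theta)=\ell(L-\theta)$, and extend both by zero. Write $p_1=p$, $p_2=-p$ and $a'=3-a$. The reflection $\theta\to-\theta$ changes the sign of $\av\cdot$, and $N$ is even. Hence \eqref{eq:nlie} is equivalent to
\begin{equation}\label{eq:system}
\ell_a=\Psi_a(\ell_1,\ell_2):=\mathbf 1_{\Re\theta<L}\,\cL\big(\sigma_\e-\pi p_a+\G\ell_a-(\G\ell_{a'})(2L-\theta)\big),\quad a=1,2,
\end{equation}
and the formula for the energy becomes
\begin{equation}\label{eq:energy}
N(E-Ne_\infty)=-\frac v{2\pi}\sum_{a=1,2}\av{\sigma_\e''\,\ell_a}.
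\end{equation}
As $N\to\infty$ the system decouples into two copies of the \emph{chiral equation}
\begin{equation}\label{eq:chiral}
\ell=\cL(\sigma-\pi p+\G\ell)
\end{equation}
with source $\sigma=e^\theta$. The proof has three steps.
\begin{itemize}
\item We solve \eqref{eq:chiral} on all of $\cU$ and invert its linearisation. This yields a solution of \eqref{eq:system} for large $N$, analytic in $(\alpha,p)$. Lemma \ref{lem:free} then identifies its energy.
\item By \eqref{eq:Gexp}, each pole $s$ of $g$ adds a term of order $\e^s$ to the source. The odd poles produce the polynomials $C_k$, and the pole at $2\alpha$ produces $\Omega_N$.
\item The moments are analytic in $\alpha$. Each can therefore be computed where the WKB analysis is easy: the odd moments for large $\alpha$, and $M(2\alpha)$ for small $\alpha$.
\end{itemize}

\section{The anharmonic oscillator}\label{sec:osc}

\subsection{Spectral determinants}
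For $(\alpha,p)\in\cU$ consider
\begin{equation}\label{eq:ode}
\psi''(y)=(p^2+U)\psi(y),\qquad U=u+V(w),\quad u=e^{2(1+\alpha)y},\quad w=xe^{2y},
\end{equation}
in two cases:
\begin{itemize}
\item[(I)] $V(w)=w$;
\item[(II)] $V(w)=w+\sum_{i=1}^d\sum_{k=0}^iv_{ik}\,\e^iw^{k+1}$, where $\alpha>2d+1$ and $\e$ is a complex parameter.
\end{itemize}
In case (I), the change of variable $t=e^y$ gives the oscillator $-\partial_t^2+(p^2-\frac14)t^{-2}+t^{2\alpha}$ at energy $-x$.

We recall the standard construction of its solutions \cite{DT,DDT,DM}. It rests on the Liouville--Green theorem \cite[Chapter 6]{Olv} and applies equally in case (II). There is a Frobenius solution $\chi=e^{py}(1+\cdots)$, where the bracket is an entire series in $u$ and $w$. For each integer $k$ there is a solution $\psi_k$, unique up to a factor, that decays as $\Re y\to+\infty$ in the strip $|\Im y-\frac{k\pi}{1+\alpha}|<\frac{\pi}{2(1+\alpha)}$.

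Suppose that $\mu\notin\N$. Let $\Xi$ be the sum of the growing exponentials in the expansion of $\int^y\sqrt U$ at $+\infty$. We normalise
\[
\psi_0\sim u^{-1/4}e^{-\Xi},\qquad\psi_k(y;x)=\psi_0\Big(y-\frac{ik\pi}{1+\alpha};xq^k\Big),\qquad q=e^{\frac{2\pi i}{1+\alpha}} .
\]
Then $\Wr[\psi_k,\psi_{k+1}]=2i$. The functions $Q=\Wr[\psi_0,\chi]$ and $T=\frac1{2i}\Wr[\psi_{-1},\psi_1]$ are entire in $(x,\e)$, and of finite order in $x$ uniformly for $|\e|\le1$. In case (I) with $\alpha>1$ the order of $Q$ is $\mu<1$. Since $\Wr[\psi_k,\chi]=e^{ik\Phi/2}Q(xq^k)$, we have
\begin{equation}\label{eq:TQ}
T(x)Q(x)=e^{i\Phi/2}Q(xq)+e^{-i\Phi/2}Q(x/q).
\end{equation}

In case (I) the zeroes of $Q$ are simple and negative. Indeed, for $x\ge0$ the series $\chi$ has positive coefficients, because $p>-1$, so $\chi$ does not decay. At a zero of $Q$, integration of $\Im(\chi'\bar\chi)'=\Im x\,e^{2y}|\chi|^2$ shows that $x$ is real. Moreover $Q'=\int e^{2y}\psi_0\chi\ne0$ there.

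We put $x=-(e^\theta/b)^{1/\mu}$. The strip $\mathcal S=\{0<\Im\theta<2\pi\mu\}$ then corresponds to $|\arg x|<\pi$, and the zeroes of $Q$ to real points $\theta_1<\theta_2<\cdots$. Let $f=\log Q$ on $\mathcal S$. For $|\Im\theta|<\pi\min(1,\xi)$ define
\begin{equation}\label{eq:Z}
Z(\theta)=-\Phi-i\big(f(\theta+i\pi)-f(\theta+i\pi\xi)\big),\qquad\text{so that}\quad e^{iZ}=e^{-i\Phi}\frac{Q(x/q)}{Q(xq)} .
\end{equation}
In case (II), $f$ and $Z$ are regarded as power series in $\e$. Note that
\begin{equation}\label{eq:rule}
\text{a term }c\,x^{s\mu}\text{ in }f\text{ contributes }2c\sin\big(\pi s(1-\mu)\big)\,b^{-s}e^{s\theta}\text{ to }Z .
\end{equation}
The substitution $z=u/w$ gives
\begin{equation}\label{eq:beta}
\int_\R\frac{u^iw^k\,dy}{(u+w)^c}=\frac{x^{s\mu}}{2\alpha}\,B\Big(i+\frac{s\xi}2,\ c-i-\frac{s\xi}2\Big),\qquad s=2(i+k-c),
\end{equation}
where $B$ is the Beta function. We use this formula also to define divergent integrals.

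For $|\arg x|<\pi$ let $\Lambda=\lim_{y\to\infty}(\int_{-\infty}^y\sqrt U-\Xi)$ and $\tilde Q=Qe^{-\Lambda}$. Thus $\tilde Q=\Wr[\tilde\psi,\chi]$, where $\tilde\psi\sim U^{-1/4}\exp(-\int_{-\infty}^y\sqrt U)$. In case (I), \eqref{eq:beta} gives $\Lambda=bx^\mu/(2\sin\pi\mu)$. Hence, with $\tilde f=\log\tilde Q$,
\begin{equation}\label{eq:Ztilde}
Z(\theta)=e^\theta-\Phi-i\big(\tilde f(\theta+i\pi)-\tilde f(\theta+i\pi\xi)\big).
\end{equation}
By \eqref{eq:TQ} we also have
\begin{equation}\label{eq:cross}
1+e^{iZ}=\frac{\Wr[\psi_{-1},\psi_1]\,\Wr[\psi_0,\chi]}{\Wr[\psi_{-1},\psi_0]\,\Wr[\psi_1,\chi]} .
\end{equation}
The right-hand sides of \eqref{eq:Ztilde} and \eqref{eq:cross} do not depend on the normalisation of the $\psi_k$, and they are continuous on all of $\cU$. We use them to define $Z$ when $\mu\in\N$. In all cases $Z$ is holomorphic in $x$ near $x=0$, where it equals $-\Phi$.

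\subsection{WKB estimates}
Let $R=\tilde\psi\chi/\tilde Q$ be the diagonal of the Green function, and let $\sum_jR_j$ be its WKB series. Here $R_0=\frac12U^{-1/2}$, and $U^{j+1/2}R_j$ is a polynomial in $p^2$ and in the ratios $U^{(k)}/U$, of degree at most $j$ in $p^2$.

\begin{lemma}\label{lem:green}
Fix $J\ge1$ and $\delta>0$. Let $|\arg x|\le\pi-\delta$ with $|x|$ large. In case (II) let $|\e|\le c|x|^{-2\mu}$ with $c$ small. Then $\tilde Q\ne0$, and the following hold locally uniformly in $(\alpha,p)$.

(1) $|R-\sum_{j<J}R_j|\lesssim|u+w|^{-J-1/2}$ if $|w|\ge1$, and $|R|\lesssim|w|^{-1}$ if $|w|\le1$.

(2) For fixed $w$, $R\to I_p(\sqrt w)K_p(\sqrt w)$ as $|x|\to\infty$.

(3) $x\partial_x\log\tilde Q=-\frac p2-(1+\alpha)\int_\R u\,(R-R_0)\,dy$.
\end{lemma}
\begin{proof}
(1,2) We have $|w|\,|x|^{-2\mu}=|u/w|^{1/\alpha}$ and $d<\alpha$, so $|V(w)-w|\lesssim c\,(u+|w|)$. Therefore $|U|\asymp u+|w|$, $\Re\sqrt U\gtrsim|U|^{1/2}$ and $U^{(k)}=O(U)$ on the real line.

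Truncate the two formal solutions $S_\pm=\pm\sqrt U+O(1)$ of $S'+S^2=p^2+U$ so that the residual is $O(|U|^{-J})$. For an exact solution $S$, the difference $D=S-S_\pm$ satisfies
\[
D'+(2S_\pm+D)D=O(|U|^{-J}).\tag{a}
\]
Take $\rho$ large. On $|w|\ge\rho$, and as long as $D$ is small compared with $\sqrt U$, equation (a) contracts at a rate $\gtrsim|U|^{1/2}$. It does so forwards for the sign $+$ and backwards for the sign $-$. Integrating from $+\infty$ we get $\tilde\psi'/\tilde\psi-S_-=O(|U|^{-J-1/2})$ there.

On $|w|\le\rho$ we have $u\to0$ and $V(w)\to w$ as $|x|\to\infty$. So \eqref{eq:ode} tends to Bessel's equation, and a multiple of $\chi$ tends to $I_p(\sqrt w)$. At $|w|=\rho$ the logarithmic derivative of this limit is $\sqrt w\,(1+O(\rho^{-1/2}))$. Hence (a) also gives $\chi'/\chi-S_+=O(|U|^{-J-1/2})$ on $|w|\ge\rho$.

It follows that $\tilde Q\neq0$, and that $R=(\chi'/\chi-\tilde\psi'/\tilde\psi)^{-1}$ obeys the first bound on $|w|\ge\rho$. Any limit of multiples of $\tilde\psi$ is a decaying solution of Bessel's equation, hence a multiple of $K_p(\sqrt w)$. This gives (2), and the first bound on $1\le|w|\le\rho$. The second bound holds because every solution is $O(|y|e^{|py|})$ at $-\infty$ and $|p|<1$.

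(3) Replace $u$ by $\lambda u$ in \eqref{eq:ode}. Translating $y$ shows that
\[
\big(x\partial_x+(1+\alpha)\lambda\partial_\lambda\big)\log\tilde Q=-\frac p2 .
\]
Since $\Wr[\tilde\psi,\partial_\lambda\chi]'=u\tilde\psi\chi$, at $\lambda=1$ and for every $y$ we have
\[
\partial_\lambda\log\tilde Q=\int_{-\infty}^yuR+\partial_\lambda\log\tilde\psi-R\,\partial_\lambda(\tilde\psi'/\tilde\psi).
\]
As $y\to\infty$, the second term is $-\frac14-\int_{-\infty}^yuR_0+o(1)$ and the third tends to $\frac14$. The asymptotics of $\tilde\psi$ may be differentiated because they are uniform for complex $\lambda$ near $1$.
\end{proof}

\begin{lemma}\label{lem:asy}
The following hold as $|x|\to\infty$ in $|\arg x|\le\pi-\delta$.

(1) In case (I), $x\partial_x\log\tilde Q=-\frac p2+O(|x|^{-c})$ for some $c>0$, locally uniformly on $\cU$.

(2) In case (I) with $\alpha<\frac12$ and $p\geq0$,
\[
x\partial_x\log\tilde Q=-\frac p2-(1+\alpha)\,\frac{C+o(1)}{x^{1+\alpha}},\qquad C=\frac{\Gamma(1+\alpha)\Gamma(-\frac12-\alpha)}{4\sqrt\pi}\,h_\alpha(p).
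\]

(3) In case (II) with $\alpha>J$, the coefficients of $\e^i$, $i\le d$, in $x\partial_x\log Q$ and in
\[
x\partial_x\Lambda-\frac p2-(1+\alpha)\sum_{1\le j<J}\int_\R uR_j\,dy
\]
differ by $O(|x|^{(1+2i-2J)\mu})$. In $\Lambda$ (for $j=0$) and in $\int uR_j$ (for $j\ge1$), the coefficient of a monomial $\prod_lv_{i_lk_l}\e^{i_l}$ is $x^{s\mu}$ times a polynomial of degree at most $j$ in $p^2$, where $s=1-2j+2\sum_lk_l$.
\end{lemma}
\begin{proof}
(1) Use Lemma \ref{lem:green} with $J=1$ and $u=x^{-1-\alpha}w^{1+\alpha}$. The integral is $O(|x|^{-\mu}+|x|^{-1-\alpha}\log|x|)$.

(2) By dominated convergence and a rotation of the ray of integration,
\[
x^{1+\alpha}\int u(R-R_0)\,dy\to\int_0^\infty\zeta^{2\alpha+1}\Big(I_p(\zeta)K_p(\zeta)-\frac1{2\zeta}\Big)d\zeta .
\]
The Mellin transform of $I_pK_p$ on $0<s<1$ is \cite[6.576]{GR}
\[
\frac{\Gamma(\frac s2+p)\,\Gamma(\frac s2)\,\Gamma(\frac{1-s}2)}{4\sqrt\pi\,\Gamma(1+p-\frac s2)} .
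\]
Subtracting $\frac1{2\zeta}$ continues it to $1<s<3$. We take $s=2\alpha+2$.

(3) The first bound of Lemma \ref{lem:green}(1) holds on the whole line, by the second one. Since $\alpha>J$, \eqref{eq:beta} shows that the error is $O(|x|^{(1-2J)\mu})$ for $|\e|\le c|x|^{-2\mu}$. Cauchy's inequalities in $\e$ give the first claim. The second follows from \eqref{eq:beta}, since the integrands are homogeneous of degree $s/2$ in $(u,w)$.
\end{proof}

By \eqref{eq:Ztilde} and Lemma \ref{lem:asy}(1), in case (I) the function $Z-e^\theta$ is bounded on closed substrips of its domain, locally uniformly on $\cU$.

\subsection{Absence of holes}

\begin{lemma}\label{lem:holes}
Consider case (I).

(1) $Z(\theta_j)=\pi(2j-1)$ and $Z'(\theta_j)>0$. At no other real point is $Z$ an odd multiple of $\pi$.

(2) If $\alpha>1$, then $Z'(\theta)=-2\pi\sum_kK(\theta-\theta_k)>0$ for real $\theta$.

(3) There is $\eta_0>0$, uniform on compact subsets of $\cU$, such that $1+e^{\pm iZ}\notin(-\infty,0]$ for $0<\pm\Im\theta\le\eta_0$.
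\end{lemma}
\begin{proof}
(2) Insert the Hadamard product of $Q$, which has genus zero, in \eqref{eq:Z}; this is \cite[Lemma 1.1]{CM}.

(1) By \eqref{eq:cross}, $Z(\theta_j)$ is an odd multiple of $\pi$, and it depends continuously on $(\alpha,p)$. At $\alpha=1$ we have $Z=e^\theta-\pi p$ and the eigenvalues are $4j-2+2p$. So $Z(\theta_j)=\pi(2j-1)$ throughout $\cU$. Since $|Z(-\infty)|<\pi$, this settles the case $\alpha\ge1$.

Let $\alpha<1$. It suffices to show that $\Wr[\psi_{-1},\psi_1]\ne0$ for $x<0$. For then, by \eqref{eq:cross}, the $\theta_j$ are the only real zeroes of $1+e^{iZ}$ and they are simple. As $Z$ reaches $\pi(2j-1)$ from below, $Z'(\theta_j)>0$ follows.

If the Wronskian vanishes, a multiple $\psi$ of $\psi_1$ is real on the real axis. Expanding $\psi$ in Frobenius solutions and using $|p|<1$, we find
\[
I(h):=\lim_{t\to-\infty}\Im(\psi'\bar\psi)(t+ih)=c\,\frac{\sin2ph}{2p}\tag{a}
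\]
with $c$ real and independent of $h$. For $p=0$ the right-hand side is $ch$. On the lines along which $\psi$ decays,
\[
I(h)=-\int_\R\Big(e^{2(1+\alpha)t}\sin\big(2(1+\alpha)h\big)+xe^{2t}\sin2h\Big)|\psi(t+ih)|^2dt .\tag{b}
\]
Take $h_1$ slightly above $\frac{\pi}{2(1+\alpha)}$ and $h_2$ slightly above $\frac\pi{1+\alpha}$. Then $0<2h_1<\pi<2h_2<2\pi$, and (b) gives $I(h_1)>0>I(h_2)$. But $2|p|h_2<\pi$, so by (a) the two numbers have the same sign. This is a contradiction.

(3) Near each $\theta_j$, and for large $\Re\theta$, we have $\Re Z'>0$. There $\Im Z$ has the sign of $\Im\theta$, so $|e^{\pm iZ}|<1$. Elsewhere, including near $-\infty$, $\Re Z$ stays away from the odd multiples of $\pi$ when $\eta_0$ is small.
\end{proof}

From now on $4\eta\le\eta_0$. The function $\ell=\cL(Z)$ and all derivatives $\cL^{(k)}(Z)$ are bounded on $\cC$ and are $O(\exp(-ce^{\Re\theta}))$. Moreover $\ell$ depends continuously on $(\alpha,p)$ in every $X_r$. Neither $\G\ell$ nor $M(s)$ depends on $\eta$.

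\subsection{Solution of the chiral equation}

\begin{proposition}\label{prop:chiral}
In case (I), $Z=e^\theta-\pi p+\G\ell$. In case (II), if $\alpha$ is large in terms of $d$, then $Z=\sigma-\pi p+\G\ell$ modulo $\e^{d+1}$. Here $\sigma$ is obtained through \eqref{eq:rule} from the terms with $s>0$ in Lemma \ref{lem:asy}(3).
\end{proposition}
\begin{proof}
By continuity we may assume $\mu\notin\N$. In case (II) we argue for each coefficient in $\e$.

By Lemma \ref{lem:asy}, $f=f_*+f_\circ$, where $f_*$ is a finite combination of the $e^{s\theta}$ with $s>0$ odd, and $F=f_\circ'$ is bounded on closed substrips of $\mathcal S$. By Lemma \ref{lem:holes} and \eqref{eq:cross}, $t=\log T$ is holomorphic for $|\Im\theta|\le4\eta$. Since $f_*(\theta+i\pi)=-f_*(\theta)$ and $2\mu=1+\xi$, we may set
\[
t_*(\theta):=f_*(\theta+i\pi\xi)-f_*(\theta)=f_*(\theta+i\pi)-f_*(\theta+2\pi i\mu).
\]
Then \eqref{eq:TQ} gives
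\[
(t-t_*)'=\begin{cases}\ell'+F(\theta+i\pi\xi)-F(\theta)&\text{on }\cC_+,\\ \ell'+F(\theta+i\pi)-F(\theta+2\pi i\mu)&\text{on }\cC_-.\end{cases}\tag{a}
\]
In particular $(t-t_*)'$ is bounded on $\cC$.

It is also bounded between the two lines. Indeed, $T$ has finite order, so the Borel--Carath\'eodory inequality gives $|t|\lesssim e^{\rho|\Re\theta|}$ at $\e=0$, with $\rho$ independent of $\eta$. The higher coefficients of $t$ are polynomials in the ratios of the coefficients of $T$ to $T|_{\e=0}$, so they are at most $\exp(Ce^{\rho|\Re\theta|})$. Taking $\eta<\pi/2\rho$, the Phragm\'en--Lindel\"of theorem applies.

A bounded holomorphic function on a strip has, on the line $\Im\theta=h$, a Fourier transform of the form $e^{-kh}\hat F(k)$, where the distribution $\hat F$ does not depend on $h$. Write the transform of $\ell'$ on $\cC_\pm$ as $e^{\mp k\eta}\hat\ell_\pm$. Eliminating $t$ from (a) gives
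\[
\hat\ell_+-\hat\ell_-=(1-e^{-\pi\xi k})(1+e^{-\pi k})\hat F .
\]
By \eqref{eq:Z}, the transform of $i(Z-\sigma)'$ is $(e^{-\pi k}-e^{-\pi\xi k})\hat F=\hat G\,(\hat\ell_+-\hat\ell_-)$. Hence $(Z-\sigma)'=\G\ell'$. The constant is fixed at $-\infty$ as in Lemma \ref{lem:free}.
\end{proof}

\section{The linearised equation and the moments}\label{sec:lin}

In this section $Z$, $\ell$, $m$ and $M$ refer to case (I), unless a source $\sigma$ is specified.

\subsection{Invertibility}

\begin{proposition}\label{prop:inv}
For all $(\alpha,p)\in\cU$, the operator $1-m\G$ is invertible on $L^\infty(\cC)$ and on every $X_r$.
\end{proposition}
\begin{proof}
Let $m_\pm$ be the limits of $m$ at $-\infty$ on $\cC_\pm$, so that $m_+-m_-=i$. Replacing $m$ by $m_\pm\mathbf 1_{\Re\theta<0}$ changes the operator by a compact one. The result is a $2\times2$ Wiener--Hopf operator on a half-line. Its symbol is the identity minus a matrix of rank at most one and trace $\hat G(k)$, so its determinant is $1-\hat G(k)>0$. By the Gohberg--Krein theorem \cite{GK}, a Wiener--Hopf operator with integrable kernel whose symbol has non-vanishing determinant of winding number zero is Fredholm of index zero on $L^\infty$. It remains to prove injectivity.

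Let $\varphi=m\G\varphi$ be bounded. Then $\zeta=\G\varphi$ is holomorphic and bounded in the strip, and it decays exponentially at $+\infty$. Put $c_j=\zeta(\theta_j)/Z'(\theta_j)$. Since $\theta_j=\log j+O(1)$ and $Z'(\theta_j)\asymp j$, the sequence $c_j$ is summable. Formula \eqref{eq:res} gives $\zeta=G*\zeta-2\pi\sum_kc_kG(\cdot-\theta_k)$. By \eqref{eq:K} this means $\zeta=-2\pi\sum_kc_kK(\cdot-\theta_k)$. In particular
\[
Z'(\theta_j)\,c_j+2\pi\sum_kK(\theta_j-\theta_k)\,c_k=0 .\tag{a}
\]
If $\alpha\le1$, multiply (a) by $\bar c_j$ and sum over $j$. Since $\hat K\ge0$ and $Z'(\theta_j)>0$, all $c_j$ vanish. If $\alpha>1$, Lemma \ref{lem:holes}(2) and (a) say that each $c_j$ is an average of all the $c_k$ with positive weights. As $c_j\to0$, the maximum principle shows again that all $c_j$ vanish. Hence $\zeta=0$ and $\varphi=0$.

Finally, $(1-m\G)^{-1}=1+m\G(1-m\G)^{-1}$, and $m$ decays faster than any exponential. So the inverse preserves $X_r$.
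\end{proof}

By the implicit function theorem, $\ell\in X_r$ and $M(s)$ are analytic in $(\alpha,p)$. They extend holomorphically to a complex neighbourhood of each compact subset of $\cU$. Let $\bS=(1-m\G)^{-1}m$.

\begin{lemma}\label{lem:recip}
For $\Re s>0$ we have $\av{e^\theta\,\bS e^{s\theta}}=-sM(s)$.
\end{lemma}
\begin{proof}
The function $\varphi=\bS e^{s\theta}$ satisfies $\varphi=m(e^{s\theta}+\G\varphi)$. Differentiating the chiral equation gives $\ell'=m(e^\theta+\G\ell')$. Therefore $\varphi\,(e^\theta+\G\ell')=\ell'\,(e^{s\theta}+\G\varphi)$. Now $\ell'=O(e^{\Re\theta/\mu})$ at $-\infty$, so $\ell'$ is integrable. Since $G$ is even, $\av{\varphi\,\G\ell'}=\av{\ell'\,\G\varphi}$. Hence $\av{e^\theta\varphi}=\av{e^{s\theta}\ell'}=-sM(s)$.
\end{proof}

\subsection{Polynomiality of the odd moments}

\begin{definition}
A source $\sigma=e^\theta+\sum_{i=1}^d\e^i\sigma_i$ is \emph{admissible} if each $\sigma_i$ is a combination of $e^\theta,e^{3\theta},\dots,e^{(2i+1)\theta}$ in which the coefficient of $e^{s\theta}$ is an even polynomial in $p$ of degree at most $2i+1-s$.
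\end{definition}

For such a source, \eqref{eq:chiral} has a unique solution modulo $\e^{d+1}$ that starts with $\ell$ and has bounded coefficients. Indeed, each order is obtained by inverting $1-m\G$. The coefficients belong to every $X_r$ and are analytic on $\cU$.

\begin{proposition}\label{prop:poly}
Let $\sigma$ be admissible and let $n>0$ be odd. For all $\alpha>0$ and $0\le i\le d$, the coefficient of $\e^i$ in the moment $M(n)$ of this solution is an even polynomial in $p$ of degree at most $2i+1+n$.
\end{proposition}
\begin{proof}
Keep the coefficients of $\sigma$ fixed and let $\alpha$ vary. By analyticity on $\cU$ it is enough to prove the claim for large $\alpha$. Choose $J$ with $2J>2d+n+1$, and take $\alpha>\max(J,2d+1,n)$.

Consider case (II), where each $v_{ik}$ is an even polynomial in $p$ of degree at most $2(i-k)$. In Lemma \ref{lem:asy}(3), a term proportional to $\e^ix^{s\mu}$ then has degree at most
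\[
2j+2\sum_l(i_l-k_l)=2i+1-s .\tag{a}
\]
In particular the source in Proposition \ref{prop:chiral} is admissible.

Every admissible source arises in this way. At order $\e^i$, the coefficient of $e^{(2k+1)\theta}$ involves the $v_{i'k'}$ with $i'<i$, and it involves linearly the $v_{ik'}$ with $k'\ge k$. The factor multiplying $v_{ik}$ comes from $\Lambda$. By \eqref{eq:rule} it is a non-zero multiple, independent of $p$, of
\[
\cos\Big(\frac{(2k+1)\pi}{2\alpha}\Big)\int_\R\frac{w^{k+1}\,dy}{\sqrt{u+w}},
\]
which does not vanish because $\alpha>2d+1$. We can therefore solve for the $v_{ik}$, for increasing $i$ and decreasing $k$. By (a) the degree bounds are preserved.

By uniqueness, the formal solution is $\cL(Z)$ for this oscillator. Compare the coefficients of $\e^ie^{-n\theta}$ in $Z'$ given by \eqref{eq:Gexp} and by Lemma \ref{lem:asy}(3). Since $r_n\ne0$ for $\alpha>n$, the claim is (a) with $s=-n$.
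\end{proof}

\subsection{Three moments}

\begin{proposition}\label{prop:values}
On all of $\cU$,
\begin{gather*}
M(1)=\pi^2\left(\frac16-\frac{p^2}{1+\alpha}\right),\qquad M(3)=-\frac{\pi^{3/2}b^3\,\Gamma(3\mu)}{6\,\Gamma(3\xi/2)}\,Y(p),\\
M(2\alpha)=-\frac{\pi^{3/2}b^{2\alpha}\,\Gamma(\alpha)}{2\,\Gamma(\frac32+\alpha)}\,h_\alpha(p).
\end{gather*}
\end{proposition}
\begin{proof}
Both sides are analytic, so each formula need only be checked on an open set.

Let $\alpha<\frac12$ and $p>0$. Then $2\alpha$ is the first pole of $g$. Comparing \eqref{eq:Gexp} with Lemma \ref{lem:asy}(2) by means of \eqref{eq:rule}, we get
\[
\frac\alpha\pi\tan(\pi\alpha)\,M(2\alpha)=2C\sin(\pi\alpha)\,b^{2\alpha}.
\]
The third formula follows from $\Gamma(-\frac12-\alpha)\cos\pi\alpha=-\pi/\Gamma(\frac32+\alpha)$.

Let $\alpha$ be large. The terms $R_1$ and $R_2$ are the variational derivatives, with respect to $U$, of the integrals of the usual WKB densities
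\[
\frac{p^2}{2U^{1/2}}+\frac{U'^2}{32U^{5/2}},\qquad-\frac{p^4}{8U^{3/2}}-\frac{5p^2U'^2}{64U^{7/2}}-\frac{U''^2}{128U^{7/2}}+\frac{35U'^4}{2048U^{11/2}} .
\]
So, by Lemma \ref{lem:asy}(3) and scaling, the terms $c_1x^{-\mu}$ and $c_3x^{-3\mu}$ of $f$ are these two integrals, defined by \eqref{eq:beta}. With $z=u/U$ we have $U'=2U(1+\alpha z)$ and $U''=4U(1+\alpha(2+\alpha)z)$. Moreover
\[
\int z^iU^{-n/2}dy=\frac{(-n\xi/2)_i}{(n/2)_i}\,B_nx^{-n\mu},\qquad B_n=\frac{\Gamma(-n\xi/2)\,\Gamma(n\mu)}{2\alpha\,\Gamma(n/2)} .
\]
Substituting, we find $c_1=\frac12(p^2-\frac{1+\alpha}6)B_1$ and $c_3=-\frac18Y(p)B_3$. By \eqref{eq:Gexp} and \eqref{eq:rule},
\[
M(n)=2\pi(-1)^{\frac{n-1}2}\sin\Big(\frac{n\pi\xi}2\Big)\,b^nc_n .
\]
The reflection formula for $\Gamma$ gives the first two identities.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We write $\ell_a^0$, $Z_a^0$, $m_a$, $\bS_a$ and $M_a$ for the objects of Section \ref{sec:lin} at momentum $p_a$.

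\subsection{Existence and identification}

\begin{proposition}\label{prop:exist}
Fix $r>1$, $(\alpha_0,p_0)\in\cU$ with $p_0\ge0$, and let $\mathcal K$ be the union of the segments joining $(1,0)$ to $(\alpha_0,0)$ and $(\alpha_0,-p_0)$ to $(\alpha_0,p_0)$. There are a complex neighbourhood of $\mathcal K$ and a radius $\rho>0$ on which the following hold for all large $N$.

(1) System \eqref{eq:system} has a unique solution $\ell^N$ in the ball $\mathcal B\subset X_r^2$ of radius $\rho$ centred at $(\ell_1^0,\ell_2^0)$. It is holomorphic in $(\alpha,p)$, and uniformly in $N$ and in the parameters
\begin{equation}\label{eq:stab}
\|\ell^N-\tilde\ell\|_r\lesssim\|\tilde\ell-\Psi(\tilde\ell)\|_r,\qquad\tilde\ell\in\mathcal B .
\end{equation}

(2) On $\mathcal K$, the energy \eqref{eq:energy} of $\ell^N$ is $E_N(\Phi)$.
\end{proposition}
\begin{proof}
(1) We have $\Im\arctan z\ge\frac12\Im z$ for $|z|<1$ and $\Im z\geq0$. Hence
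\[
\pm\Im\sigma_\e\ge\tfrac12\sin\eta\;e^{\Re\theta}\quad\text{on }\cC_\pm\cap\{\Re\theta<L\}.
\]
On $\mathcal B$ the argument of $\cL$ in \eqref{eq:system} is $\sigma_\e+O(1)$. So there is $\theta_0$, independent of $N$, such that
\begin{equation}\label{eq:tail}
|\Psi_a|\le\exp(-ce^{\Re\theta})\quad\text{for }\Re\theta\ge\theta_0 .
\end{equation}
On any half-line $\Re\theta\le\theta_*$, as $N\to\infty$, $\sigma_\e$ tends uniformly to $e^\theta$ and the coupling term tends uniformly to zero by \eqref{eq:Gexp}. For $\Re\theta\le\theta_0$ the argument of $\cL$ is therefore within $O(\rho)+o(1)$ of $Z_a^0$.

Thus, for small $\rho$, $\Psi$ is holomorphic on $\mathcal B$ and converges uniformly there to the decoupled map. By Cauchy's inequalities its derivative converges on a smaller ball. The decoupled map fixes the centre, where its derivative is $\operatorname{diag}(m_a\G)$. After shrinking $\rho$, the map
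\[
\ell_a\mapsto\ell_a-(1-m_a\G)^{-1}\big(\ell_a-\Psi_a(\ell)\big)
\]
is a $\frac12$-contraction of $\mathcal B$ into its interior. This proves (1).

(2) Fix $N$, and let $\mathcal E(\alpha,p)$ be the energy of $\ell^N$. It is analytic near $\mathcal K$. At $\alpha=1$ we have $G=0$, so $\ell^N$ is the solution of Lemma \ref{lem:free}. By continuity and uniqueness in $\mathcal B$, the two solutions agree near $(1,0)$. Hence $\mathcal E$ is the lowest eigenvalue there.

The lowest eigenvalue is simple at $p=0$ for every $\alpha$, so it is analytic in a neighbourhood of the first segment. It therefore equals $\mathcal E$ near that whole segment. Analytic continuation in $p$ gives $\mathcal E=E_N$ on the second one.
\end{proof}

\subsection{The expansion}
If $\alpha\notin\N$, put $d=\lfloor2\alpha\rfloor$ and take any $s_1$ with $2\alpha<s_1<\min(d+1,4\alpha)$. Let $\mathcal O$ be the set of odd integers in $(0,2\alpha)$. If $\alpha\in\N$, take any $d$, put $s_1=d+\frac12$, and let $\mathcal O$ be the set of odd integers in $(0,s_1)$. The poles of $g$ in $(0,s_1)$ are then among the points of $\mathcal O$, where they are simple, together with $2\alpha$ if $\alpha\notin\N$. Let $r=2d+4$. All estimates below are uniform for $p$ in a complex neighbourhood of $[-p_0,p_0]$, so they can be differentiated in $p$.

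\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Gexp}, the coupling term in \eqref{eq:system} is
\[
-(\G\ell_{a'})(2L-\theta)=\sum_{0<s<s_1}\Res_s\left[g(s)\av{e^{s\theta}\ell_{a'}}\e^se^{s\theta}\right]+O(\e^{s_1}e^{s_1\Re\theta}).\tag{a}
\]

\emph{Step 1: the odd poles.} We define polynomials $\ell_a^{\rm loc}=\ell_a^0+O(\e)$ of degree $d$ in $\e$ as the solutions, modulo $\e^{d+1}$, of \eqref{eq:chiral} with momentum $p_a$ and source
\[
\sum_{k=0}^d\frac{(-\e)^k}{2k+1}\,e^{(2k+1)\theta}+\sum_{s\in\mathcal O}r_s\,\e^s\av{e^{s\theta}\ell^{\rm loc}_{a'}}e^{s\theta}.\tag{b}
\]
This is a recursion, since the source at order $\e^i$ involves only lower orders of $\ell^{\rm loc}$. If the source is admissible below order $i$, Proposition \ref{prop:poly} shows that the coefficient of $\e^ie^{s\theta}$ in the second sum is an even polynomial of degree at most $2(i-s)+1+s=2i+1-s$. By induction the source is admissible.

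\emph{Step 2: the pole at $2\alpha$.} If $\alpha\in\N$ put $\ell_a^{\rm um}=0$. Otherwise put
\[
\ell_a^{\rm um}=\Res_{s=2\alpha}\left[g(s)M_{a'}(s)\,\e^s\,\bS_ae^{s\theta}\right],
\]
which is $O(\e^{2\alpha}L)$ in every weighted space. We claim that $\tilde\ell=\ell^{\rm loc}+\ell^{\rm um}$ satisfies
\[
\|\tilde\ell-\Psi(\tilde\ell)\|_r\lesssim\e^{s_1}.\tag{c}
\]
Fix a small $\delta>0$. For $\Re\theta\ge\delta L$, the contributions of $\tilde\ell$ and $\Psi(\tilde\ell)$ to the norm are smaller than any power of $\e$. For $\tilde\ell$ this holds because its coefficients belong to every weighted space, and for $\Psi(\tilde\ell)$ it follows from \eqref{eq:tail}.

For $\Re\theta\le\delta L$, the argument of $\cL$ differs from $Z_a^0$ by $o(1)$. We insert (a) and the Taylor expansion of $\sigma_\e$, and expand $\cL$ about $Z_a^0$. The derivatives of $\cL$ are $O(\exp(-ce^{\Re\theta}))$, so they absorb all the exponentials in $\theta$. The terms that involve neither $\ell^{\rm um}$ nor the pole $2\alpha$ reproduce $\ell_a^{\rm loc}$, up to $O(\e^{d+1}+\e^{s_1})$. Among the remaining terms the leading one is
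\[
m_a\Big(\Res_{s=2\alpha}\left[g(s)M_{a'}(s)\e^se^{s\theta}\right]+\G\ell_a^{\rm um}\Big)=\ell_a^{\rm um},
\]
and the others are $O(\e^{2\alpha+1}L+\e^{4\alpha}L^2)$. This proves (c).

\emph{Step 3: the energy.} By \eqref{eq:stab} and (c), we may replace $\ell^N$ by $\tilde\ell$ in \eqref{eq:energy} at the cost of $O(\e^{s_1})$. On $\cC$,
\[
\sigma_\e''=\sum_{k\le d}(2k+1)(-\e)^ke^{(2k+1)\theta}+O(\e^{d+1}e^{(2d+3)\Re\theta}).
\]
By Proposition \ref{prop:poly}, $\ell^{\rm loc}$ contributes $\sum_{k\le d}C_kN^{-2k}+O(\e^{d+1})$, with $C_k$ even of degree at most $2k+2$. This proves part (2).

The constant term is $C_0=-\frac v\pi M(1)$. If $\alpha>\frac12$, the term of order $\e$ in (b) is $-\frac13e^{3\theta}+r_1M(1)e^\theta$. By Lemma \ref{lem:recip}, the term of order $\e$ in the energy is
\[
-\frac v\pi\left(-3M(3)+M(3)-r_1M(1)^2\right)\e .
\]
So $C_1=\frac v{4\pi}\big(2M(3)+r_1M(1)^2\big)$, and Proposition \ref{prop:values} gives part (3).

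By Lemma \ref{lem:recip} again, $\ell^{\rm um}$ contributes, up to $O(\e^{s_1})$,
\[
\frac v\pi\Res_{s=2\alpha}\left[s\,g(s)\,M_1(s)M_2(s)\,\e^s\right].\tag{d}
\]
By Proposition \ref{prop:values},
\[
M_1(2\alpha)M_2(2\alpha)\,\e^{2\alpha}=\frac{\pi^3A}{4\alpha^2v}\,W_\alpha\,N^{-4\alpha}.\tag{e}
\]
If $2\alpha\notin\N$, then \eqref{eq:residues}, (d) and (e) give $-\frac\pi2\tan(\pi\alpha)AW_\alpha N^{-4\alpha}$, as claimed.

\emph{Step 4: the double pole.} Let $2\alpha$ be odd. We work modulo $N^{-4\alpha}$ times even polynomials of degree at most $4\alpha+2$ that do not depend on $N$, since these can be added to $C_{2\alpha}$. Note that $W_\alpha$ is such a polynomial. Then (d) equals
\[
\frac{4\alpha^2v}{\pi^3}\,\e^{2\alpha}\Big[\partial_s(M_1M_2)-2M_1M_2\log N\Big]_{s=2\alpha}.
\]
The total derivative in $\alpha$ of $(M_1M_2)(2\alpha)$ is $2\partial_s(M_1M_2)$ plus the derivative in $\alpha$ at fixed odd $s=2\alpha$. By Proposition \ref{prop:poly} with $i=0$, the latter is an even polynomial of degree at most $4\alpha+2$. Using (e), we conclude that (d) equals $A(\frac12\partial_\alpha W_\alpha-2W_\alpha\log N)N^{-4\alpha}$. This completes the proof of part (1).
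\end{proof}

\section{On the nonlinear Drude weights}\label{sec:drude}

It remains to compute the high derivatives of $W_\alpha$.

\begin{lemma}\label{lem:W}
If $n>4\alpha+1$, or if $n$ is even and $n>4\alpha$, then
\[
\partial_p^{\,n+1}W_\alpha(p)=(n+1)!\,\frac{\sin2\pi\alpha}\pi\,\Sigma_n(p).
\]
If $2\alpha$ is odd, then $W_\alpha$ is a monic polynomial of degree $4\alpha+2$.
\end{lemma}
\begin{proof}
By the reflection formula,
\[
W_\alpha(p)=-h_\alpha(p)^2\,\frac{\sin\pi(p+\alpha)}{\sin\pi(p-\alpha)} .
\]
This gives the last claim. As $W_\alpha$ is even, it also shows that $|W_\alpha|\lesssim|p|^{4\alpha+2}$ on the circles $|p|=\alpha+k+\frac12$, $k\in\N$. The only possible poles are simple and lie at $\pm(1+\alpha+k)$, $k\ge0$. The principal parts there are
\[
\frac{\sin2\pi\alpha}{\pi}\,\frac{\Gamma(2+2\alpha+k)^2}{k!^2}\,\frac1{1+\alpha+k\mp p} .
\]
For $n>4\alpha+1$ the formula follows from Cauchy's formula on these circles. For even $n>4\alpha$, apply it with $n+1$ and integrate from $p=0$, where the odd derivatives of $W_\alpha$ vanish.
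\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drude}]
We have
\[
D_N^{(n)}=(2\pi-2\gamma)^{-n-1}\,N^{n-1}\,\partial_p^{\,n+1}\big[N(E_N-Ne_\infty)\big],
\]
and we insert Theorem \ref{thm:main}. The derivative annihilates $C_k$ if $2k<n-1$. If $2k=n-1$ it leaves a constant. If $2k>n-1$ the term tends to zero. In case (1) the term $\Omega_N$ is absent or negligible, as is the remainder, and the claim follows.

In case (2) every $k\le\lfloor2\alpha\rfloor$ satisfies $2k<n-1$, so the leading term comes from $\Omega_N$. If $2\alpha\notin\N$, Lemma \ref{lem:W} gives
\[
\partial_p^{\,n+1}\Omega_N=-(n+1)!\,\sin^2(\pi\alpha)\,\Sigma_n .
\]
If $2\alpha$ is odd, then $n>4\alpha+1$ and the derivative annihilates the logarithmic term. Differentiating the identity of Lemma \ref{lem:W} in $\alpha$ gives the same formula. For odd $n$ all terms of $\Sigma_n$ are positive. For even $n$ they all have the sign of $p$. So the limit vanishes only in the case stated.

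In case (3), $2\alpha$ is odd and $\partial_p^{\,n+1}W_\alpha=(n+1)!$, which gives the coefficient of $\log N$.
\end{proof}

\begin{remark}
For $\gamma=\frac\pi3$ and $n=3$, Theorem \ref{thm:drude}(3) gives $D_N^{(3)}=-\frac{81\sqrt3}{32\pi^3}\log N+O(1)$. For $\gamma=\frac\pi5$, $n=2$ and $\Phi=0.1$, Theorem \ref{thm:drude}(2) gives a limit of about $-0.00647$. Both values agree with the numerical solution of the Bethe equations reported in \cite[Section V]{TK}. The leading coefficients of $C_0$ and $C_1$ give the spin stiffness of \cite{SS} and the third order weight of \cite[(14)]{TTK}.
\end{remark}

\begin{remark}
The proof explains why all the weights converge at the exceptional points $\Delta=\cos\frac{\pi r}{r+1}$, $r\in\N$. These are exactly the anisotropies at which every pole of $g$ at a multiple of $2\alpha$ cancels. The two edges then interact only through their odd moments, and those are polynomials in the flux.
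\end{remark}

\end{document}
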